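\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Stability of SG 2-solitons]{A short proof of the nonlinear stability of sine-Gordon 2-solitons in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz and Palacios proved that the breather, the 2-kink and the kink-antikink of the sine-Gordon equation are orbitally stable in $H^1\times L^2$. We give a short proof that treats the three solutions together. B\"acklund transformations are regarded as maps into the Riemann sphere, where they have no singularities, and two of them are combined into one real step. The Implicit Function Theorem is needed only at the initial time, and a linear ODE estimate controls all later times. No modulation theory is used. The conclusion is slightly stronger than the original one, since the shifts turn out to be affine functions of time.
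\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{The model}
We study real-valued solutions of the sine-Gordon (SG) equation
\begin{equation}\label{sg}
\phi_{tt}-\phi_{xx}+\sin\phi=0,\qquad (t,x)\in\R^2 .
\end{equation}
We write $\vec\phi=(\phi,\phi_t)$, and $\|\cdot\|$ without a subscript is the norm of $(H^1\times L^2)(\R)$. This is the norm suggested by the conserved energy
\[
E[\vec\phi]=\int_\R\Big(\frac12\phi_t^2+\frac12\phi_x^2+2\sin^2\frac\phi2\Big)dx .
\]

\subsection{2-soliton solutions}
Fix $\beta\in(-1,1)\setminus\{0\}$, and set $\alpha=\sqrt{1-\beta^2}$ and $\gamma=1/\alpha$. The \emph{breather}, the \emph{kink-antikink} and the \emph{2-kink} are the solutions \cite{Lamb}
\begin{equation}\label{sol}
B=4\arctan\frac{\beta\sin\alpha t}{\alpha\cosh\beta x},\qquad
A=4\arctan\frac{\sinh\gamma\beta t}{\beta\cosh\gamma x},\qquad
R=4\arctan\frac{\beta\sinh\gamma x}{\cosh\gamma\beta t}.
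\end{equation}
The letter $D$ stands for any one of them.\footnote{The factor $\beta$ in front of $t$ in $A$ and $R$ is missing from \cite[(1.6)--(1.7)]{MP}; this misprint is pointed out in \cite{AMP2}. Section 4 of \cite{MP} writes the shifted argument as $\beta t+x_1$ instead of $\beta(t+x_1)$, which only rescales $x_1$.} All constants below, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\beta$.

\subsection{Main results}
We prove the following statement.

\begin{thm}[Stability of 2-solitons]\label{MT}
Let $D\in\{B,A,R\}$. There are $C_0,\eta_0>0$ with the following property. If $0<\eta<\eta_0$ and $\phi$ is a solution of \eqref{sg} with
\begin{equation}\label{data}
\|\vec\phi(0)-\vec D(0)\|<\eta,
\end{equation}
then there are affine functions $x_1,x_2:\R\to\R$ such that
\begin{equation}\label{stab}
\sup_{t\in\R}\big\|\vec\phi(t)-\vec D\big(t+x_1(t),\,\cdot+x_2(t)\big)\big\|<C_0\eta
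\end{equation}
and
\begin{equation}\label{shifts}
|x_1(0)|+|x_2(0)|+|x_1'|+|x_2'|\le C_0\eta .
\end{equation}
\end{thm}

\begin{rem}
With ``differentiable'' in place of ``affine'', this is the main theorem of Mu\~noz and Palacios \cite[Theorem 1.1]{MP}. None of the results of that paper is used here.
\end{rem}

The orbital stability of a single kink goes back to Henry, Perez and Wreszinski \cite{HPW}. For the breather, a conditional result in $H^2\times H^1$ was obtained in \cite{AMP1}. Asymptotic stability in weighted spaces is studied in \cite{CLL} for multi-solitons and in \cite{KY} for kinks. To our knowledge, the proof in \cite{MP} has so far been the only one for 2-solitons in the energy space.

That proof connects $\phi$ to a small solution by two successive B\"acklund transformations (BT). Each of them is constructed, and later inverted, by the Implicit Function Theorem. The inversion relies on modulation, on orthogonality conditions carried from one level to the next, and on a bootstrap argument.\footnote{In the arXiv version of January 2018, one of the required nondegeneracy conditions is checked numerically (Appendix F).} For the breather, the intermediate solution is complex and blows up along a sequence of times. These times need a separate argument, and so does the fact that the small solution is real.

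We keep the plan of descending to a small solution $y$ and ascending again, but we do each in a single step:
\[
\begin{array}{ccc}
\vec\phi(0) & \xrightarrow{\quad\text{SG}\quad} & \vec\phi(t)\\[3pt]
\text{\small Section \ref{S4}}\ \Big\downarrow\qquad\qquad & & \qquad\qquad\Big\uparrow\ \text{\small Section \ref{S5}}\\[3pt]
\vec y(0) & \xrightarrow{\quad\text{SG}\quad} & \vec y(t).
\end{array}
\]
Three observations make this possible.
\begin{enumerate}
\item If $\varphi$ is a BT of $\phi$, then $r=\tan(\varphi/4)$ is a globally smooth map into the Riemann sphere. Bianchi's formula expresses $\phi-y$ as a smooth real function of two such maps, on a \emph{compact} surface. So there are no singular times, $y$ is real by construction, and one Lipschitz estimate serves in both directions.
\item The descent is needed only at $t=0$. At that time its nondegeneracy condition is the integral of a function of one sign.
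\item The ascent is a \emph{linear} problem with small coefficients. Its solution is determined by constants that do not depend on time, and these give the shifts explicitly.
\end{enumerate}

The ingredients have a long history. Proving stability by transforming to a simpler solution is an idea of Merle and Vega \cite{MV}. It was implemented with BT by Mizumachi and Pelinovsky \cite{MiP}, Hoffman and Wayne \cite{HW}, and Alejo and Mu\~noz \cite{AM}. The integrating factor argument in Section \ref{S4} is that of \cite[Section 6]{MP}. Ascending by means of solutions of the Lax system follows the work on the cubic NLS in \cite{MiP} and in Contreras and Pelinovsky \cite{CP}; see also Koch and Tataru \cite{KT}. The Lax system \cite{AKNS,Lamb} and Bianchi's permutability theorem \cite{RS} are classical, and we verify what we need from them.

\subsection*{Organization of this article}
Section \ref{S2} recalls the BT and the Cauchy theory. Section \ref{S3} contains the permutability theorem and the Lipschitz estimate. The descent is carried out in Section \ref{S4} and the ascent in Section \ref{S5}. They are combined in Section \ref{S6}.

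\section{Preliminaries}\label{S2}

\subsection{B\"acklund transformation}
Let $u$ be a smooth real function, $a\in\Com\setminus\{0\}$ and $\partial_\pm=\partial_x\pm\partial_t$. A BT of $u$ with parameter $a$ is a possibly complex function $\varphi$ such that
\begin{equation}\label{BT}
\partial_+(\varphi-u)=\frac2a\sin\frac{\varphi+u}2,\qquad
\partial_-(\varphi+u)=2a\sin\frac{\varphi-u}2 ,
\end{equation}
or equivalently
\begin{equation}\label{BTx}
\varphi_x-u_t=\frac1a\sin\frac{\varphi+u}2+a\sin\frac{\varphi-u}2,\qquad
\varphi_t-u_x=\frac1a\sin\frac{\varphi+u}2-a\sin\frac{\varphi-u}2 .
\end{equation}
Cross-differentiating \eqref{BT} gives $\partial_+\partial_-u=\sin u$. Thus $u$ solves SG wherever it has a BT.

Set $\kappa=\kappa(a)=\frac12(a^{-1}+a)$ and $\omega=\omega(a)=\frac12(a^{-1}-a)$. In the variable $r=\tan(\varphi/4)$, \eqref{BTx} becomes
\begin{equation}\label{Ric}
\begin{aligned}
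r_x&=\frac{u_t}4(1+r^2)+\kappa\, r\cos\frac u2+\frac\omega2(1-r^2)\sin\frac u2,\\
r_t&=\frac{u_x}4(1+r^2)+\omega\, r\cos\frac u2+\frac\kappa2(1-r^2)\sin\frac u2 .
\end{aligned}
\end{equation}
This system makes sense on the sphere $\widehat\Com=\Com\cup\{\infty\}$, because $-1/r$ solves it with $-a$ in place of $a$. It is the system satisfied by $r=\psi_1/\psi_2$ when
\begin{equation}\label{Lax}
\psi_x=U\psi,\qquad \psi_t=V\psi,
\end{equation}
where, with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
\[
U=\frac{u_t}4J+\frac12\begin{pmatrix}\kappa\cos\frac u2&\omega\sin\frac u2\\[2pt] \omega\sin\frac u2&-\kappa\cos\frac u2\end{pmatrix},\qquad
V=\frac{u_x}4J+\frac12\begin{pmatrix}\omega\cos\frac u2&\kappa\sin\frac u2\\[2pt] \kappa\sin\frac u2&-\omega\cos\frac u2\end{pmatrix}.
\]
Since $\kappa^2-\omega^2=1$, we have $U_t-V_x+[U,V]=\frac14(u_{tt}-u_{xx}+\sin u)J$. Hence, if $u$ solves SG, then \eqref{Lax} has a unique smooth solution on $\R^2$ with any prescribed value at one point. The same is then true of \eqref{Ric}, with values in $\widehat\Com$.

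Where $r\ne\pm i$ we can locally write $r=\tan(\varphi/4)$ and return to \eqref{BT}. This open set is dense in $\R^2$, because $\partial_+r=a^{-1}(\sin\frac u2\pm i\cos\frac u2)\neq0$ at every point where $r=\pm i$.

For $p,q\in\Com^2$ we write $p\cdot q=p_1q_1+p_2q_2$ and $p\wedge q=p_1q_2-p_2q_1$. We equip $\widehat\Com$ with the chordal distance
\[
d\Big(\frac{p_1}{p_2},\frac{q_1}{q_2}\Big)=\frac{|p\wedge q|}{|p|\,|q|}.
\]

\subsection{Well-posedness}\label{WP}
The difference $z=\phi-D$ solves $z_{tt}-z_{xx}=\sin D-\sin(D+z)$, whose right-hand side is globally Lipschitz in $z\in L^2$. Picard iteration therefore gives the following standard facts (see e.g. \cite{SS}). Every datum in $\vec D(0)+H^1\times L^2$ has a unique solution with $\vec\phi-\vec D\in C(\R;H^1\times L^2)$. At each time the solution depends continuously on the datum. Smooth data give smooth solutions, and the speed of propagation is at most one.

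\begin{lem}[Stability of the vacuum]\label{vac}
Let $y$ be a smooth real solution of SG such that $\vec y(0)$ is supported in $[-L,L]$ and $\|\vec y(0)\|\le1$. Then $y=0$ for $|x|\ge L+|t|$, $|y|<\pi$ everywhere, and $\sup_t\|\vec y(t)\|\lesssim\|\vec y(0)\|$.
\end{lem}

\begin{proof}
The first claim is finite speed of propagation. The conserved energy satisfies $E\le\frac12\|\vec y(0)\|^2$, and $1-\cos\frac y2\le\frac12\int|y_x\sin\frac y2|\le E/4<1$. By continuity $|y|<\pi$. Hence $|y|\le\pi|\sin\frac y2|$, and $\|\vec y(t)\|^2\lesssim E$.
\end{proof}

\section{Permutability}\label{S3}

\subsection{Definitions}
A pair of elements of $\widehat\Com$ is called \emph{admissible}
\begin{itemize}
\item if both entries lie in $\R\cup\{\infty\}$, when $D=A$ or $D=R$;
\item if the two entries are complex conjugate, when $D=B$.
\end{itemize}
The admissible pairs $\br=(r_1,r_2)$ form a compact surface $\mathcal M$, which is a torus or a sphere. Parameters $\ba=(a_1,a_2)\in\Com^2$ will always be admissible, with $a_1a_2(a_1^2-a_2^2)\neq0$. We put $\ba^*=(-a_2,-a_1)$.

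Given $\br\in\mathcal M$, write $r_1=p_1/p_2$ and $r_2=q_1/q_2$, with $p,q$ real if $D=A,R$ and $q=\bar p$ if $D=B$. Define
\begin{equation}\label{Theta}
\Theta(\br,\ba)=4\arg N\in\R/4\pi\Z,\qquad N=p\cdot q+ik\,p\wedge q,\qquad k=\frac{a_2+a_1}{a_2-a_1}.
\end{equation}
In the real case, $(p\cdot q)^2+(p\wedge q)^2=|p|^2|q|^2$. In the conjugate case, $p\cdot q=|p|^2$, while $k$ and $p\wedge q$ are imaginary. So in both cases $p\cdot q$ and $k\,p\wedge q$ are real, and $N\ne0$. Another choice of $p,q$ multiplies $N$ by a real number. Hence $\Theta$ is well defined and smooth. Replacing $\ba$ by $\ba^*$ changes the sign of $k$, and therefore that of $\Theta$.

\begin{defn}
We call $(u,\br,\ba)$ a \emph{triple} if $u$ is a smooth real solution of SG, $\br:\R^2\to\mathcal M$ is smooth, and $r_j$ solves \eqref{Ric} with $a=a_j$ for $j=1,2$. A \emph{partner} of the triple is a smooth function $w:\R^2\to\R$ such that
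\[
w=u+\Theta(\br,\ba)\pmod{4\pi}.
\]
\end{defn}

Since $\R^2$ is simply connected, a partner exists. It is unique up to a constant in $4\pi\Z$.

\subsection{Statement and proof}

\begin{thm}[Bianchi]\label{Bianchi}
If $w$ is a partner of $(u,\br,\ba)$, then $(w,\br,\ba^*)$ is a triple, and $u$ is a partner of it.
\end{thm}

\begin{proof}
By continuity it suffices to work on the dense open set where $r_1,r_2\ne\pm i$. There, locally, $r_j=\tan(\varphi_j/4)$, where $(\varphi_1,\varphi_2)$ is admissible and $\varphi_j$ solves \eqref{BT} with $a=a_j$. Let
\[
\rho=\frac{w-u+\varphi_1-\varphi_2}4,\qquad \sigma=\frac{w-u-\varphi_1+\varphi_2}4,\qquad \tau=\frac{w+u+\varphi_1+\varphi_2}4 .
\]
Take $p=(\sin\frac{\varphi_1}4,\cos\frac{\varphi_1}4)$ and $q=(\sin\frac{\varphi_2}4,\cos\frac{\varphi_2}4)$ in \eqref{Theta}. This gives
\[
\sin\tfrac{w-u}4\cos\tfrac{\varphi_1-\varphi_2}4=k\cos\tfrac{w-u}4\sin\tfrac{\varphi_1-\varphi_2}4,
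\]
that is,
\begin{equation}\label{con}
a_1\sin\rho=a_2\sin\sigma .
\end{equation}
The first equation in \eqref{BT} reads $\partial_+(\varphi_1-u)=\frac2{a_1}\sin(\tau-\sigma)$ for $\varphi_1$, and $\partial_+(\varphi_2-u)=\frac2{a_2}\sin(\tau-\rho)$ for $\varphi_2$. Subtract these and use \eqref{con}; then differentiate \eqref{con}. We obtain
\[
\partial_+\rho-\partial_+\sigma=\sin\tau\Big(\frac{\cos\sigma}{a_1}-\frac{\cos\rho}{a_2}\Big),\qquad
a_1\cos\rho\;\partial_+\rho=a_2\cos\sigma\;\partial_+\sigma .
\]
This linear system is nonsingular, since $a_1^2\cos^2\rho-a_2^2\cos^2\sigma=a_1^2-a_2^2\ne0$ by \eqref{con}. Its solution is $\partial_+\rho=a_1^{-1}\sin\tau\cos\sigma$, $\partial_+\sigma=a_2^{-1}\sin\tau\cos\rho$. Using \eqref{con} once more,
\[
\partial_+(w-u)=2\partial_+(\rho+\sigma)=\frac2{a_1}\sin(\tau-\sigma)+\frac2{a_2}\sin(\tau+\rho).
\]
Therefore $\partial_+(\varphi_1-w)=-\frac2{a_2}\sin\frac{\varphi_1+w}2$.

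The relations \eqref{BT} and \eqref{con} are invariant under $(\partial_\pm,u,w,a_j)\mapsto(\partial_\mp,-u,-w,1/a_j)$, so we also have $\partial_-(\varphi_1+w)=-2a_2\sin\frac{\varphi_1-w}2$. Thus $\varphi_1$ is a BT of $w$ with parameter $-a_2$, and in particular $w$ solves SG. Exchanging the indices shows that $\varphi_2$ is a BT of $w$ with parameter $-a_1$. Finally, $u=w+\Theta(\br,\ba^*)$ modulo $4\pi$.
\end{proof}

\subsection{2-soliton profiles}
Define $\ba^0$ by the following table, in which $\kappa_j=\kappa(a_j^0)$ and $\omega_j=\omega(a_j^0)$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
D&\ba^0&(\kappa_1,\kappa_2)&(\omega_1,\omega_2)&k\\ \hline
B&(\beta-i\alpha,\ \beta+i\alpha)&(\beta,\beta)&(i\alpha,-i\alpha)&-i\beta/\alpha\\
A&(\gamma(1-\beta),\ \gamma(1+\beta))&(\gamma,\gamma)&(\beta\gamma,-\beta\gamma)&1/\beta\\
R&(\gamma(1-\beta),\ -\gamma(1+\beta))&(\gamma,-\gamma)&(\beta\gamma,\beta\gamma)&\beta
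\end{array}
\end{equation}
Let $\theta_j=\kappa_jx+\omega_jt$, $\br^0=(e^{\theta_1},e^{\theta_2})$ and $\bb^0=(\ba^0)^*$. By \eqref{Ric}, $(0,\br^0,\ba^0)$ is a triple. Choosing $p=(e^{\theta_1/2},e^{-\theta_1/2})$ and $q=(e^{\theta_2/2},e^{-\theta_2/2})$ gives
\[
N=2\cosh\frac{\theta_1+\theta_2}2+2ik\sinh\frac{\theta_1-\theta_2}2 .
\]
Comparing with \eqref{sol} and applying Theorem \ref{Bianchi}, we get two \emph{model triples}:
\begin{equation}\label{models}
(0,\br^0,\ba^0)\ \text{ with partner } D,\qquad\qquad (D,\br^0,\bb^0)\ \text{ with partner } 0 .
\end{equation}

\subsection{A Lipschitz estimate}
Let $w$ be a partner of $(u,\br,\ba)$, and differentiate $w-u=\Theta(\br,\ba)$ using \eqref{Ric}. The terms containing $u_t$ and $u_x$ come from the matrix $J$ in \eqref{Lax}. They rotate $p$ and $q$ by the same angle, which changes neither $p\cdot q$ nor $p\wedge q$, so they drop out. Hence
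\begin{equation}\label{H}
\nabla_{t,x}(w-u)=H(u,\br,\ba),
\end{equation}
where $H$ is smooth and $4\pi$-periodic in $u$. The other terms of \eqref{Ric} vanish on the set
\[
Z=\big\{(u,\br)\ :\ u\in2\pi\Z,\ r_1,r_2\in\{0,\infty\}\big\},
\]
so $H=0$ on $Z$. Also, $e^{i\Theta/2}=\pm1$ on $Z$, with a sign that does not depend on $\ba$.

\begin{lem}[Comparison of partners]\label{comp}
Let $(\tilde u,\tilde\br,\tilde\ba)$ be a space-time translate of a model triple, with partner $\tilde w$. Let $(u,\br,\ba)$ be a triple with partner $w$. Suppose that at some time
\[
\|\vec u-\vec{\tilde u}\|+\sum_{j=1}^2\|d(r_j,\tilde r_j)\|_{L^2}+|\ba-\tilde\ba|\le\varepsilon,
\]
where $\varepsilon$ is smaller than a constant depending only on $\beta$. Then, at that time, $\|\vec w-\vec{\tilde w}-(4\pi \ell,0)\|\lesssim\varepsilon$ for some $\ell\in\Z$.
\end{lem}

\begin{proof}
The map $G=(e^{i\Theta/2},H)$ is smooth on the compact set $(\R/4\pi\Z)\times\mathcal M\times\mathcal K$, where $\mathcal K$ is a small closed ball of admissible parameters centered at $\tilde\ba$. Its derivative in $\ba$ vanishes on $Z$, and is therefore bounded by a multiple of the distance to $Z$. Consequently
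\[
|G(u,\br,\ba)-G(\tilde u,\tilde\br,\tilde\ba)|\lesssim|u-\tilde u|+\sum_jd(r_j,\tilde r_j)
+|\ba-\tilde\ba|\Big(\Big|\sin\frac{\tilde u}2\Big|+\sum_j\frac{|\tilde r_j|}{1+|\tilde r_j|^2}\Big).
\]
The last bracket has bounded $L^2$ norm, because $\tilde u$ has energy $0$ or $E[\vec D]$, and $|\tilde r_j|$ is a translate of $e^{\kappa_jx}$. Hence $\zeta=(w-u)-(\tilde w-\tilde u)$ satisfies
\[
\|e^{i\zeta/2}-1\|_{L^2}+\|\zeta_x\|_{L^2}+\|\zeta_t\|_{L^2}\lesssim\varepsilon .
\]
By the Sobolev inequality, $\|e^{i\zeta/2}-1\|_{L^\infty}\lesssim\varepsilon$. As $\zeta$ is continuous, there is a single $\ell\in\Z$ such that $|\zeta-4\pi \ell|\lesssim|e^{i\zeta/2}-1|$ for all $x$. The lemma follows.
\end{proof}

\section{Perturbations of 2-solitons}\label{S4}

In this section and the next, $\phi$ satisfies \eqref{data} with $\eta$ small, and we assume in addition that
\begin{equation}\label{nice}
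\vec\phi(0)\ \text{is smooth, and equals }(D(0,\pm\infty),0)\text{ near }x=\pm\infty .
\end{equation}
No constant will depend on this assumption, which is removed in Section \ref{S6}.

\begin{prop}[Descent]\label{down}
The solution $\phi$ is a partner of a triple $(y,\br,\ba)$ such that $\vec y(0)$ has compact support and
\[
\|\vec y(0)\|+|\ba-\ba^0|+|r_1(0,0)-1|+|r_2(0,0)-1|\lesssim\eta .
\]
\end{prop}

\begin{proof}
If $D=A,R$, let $\K=\R$ and $j\in\{1,2\}$. If $D=B$, let $\K=\Com$ and $j=1$; the objects with index $2$ are then defined by conjugation. From \eqref{sol} and \eqref{table} we read off that, in all cases,
\begin{equation}\label{sign}
\kappa(b_j^0)\cos\frac{D(0,\pm\infty)}2=-\kappa_j .
\end{equation}

\medskip
\noindent{\bf Step 1. A BT at time zero.} In this step all functions are evaluated at $t=0$. Let
\[
Q=4\arctan e^{\kappa_jx},\qquad Q_t=2\omega_j\sech\kappa_jx .
\]
By \eqref{models}, $(Q,Q_t)$ satisfies \eqref{BTx} with $u=D$ and $a=b_j^0$. Consider
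\[
\mathcal F(h,b,\vec\phi)=(Q+h)_x-\phi_t-\frac1b\sin\frac{Q+h+\phi}2-b\sin\frac{Q+h-\phi}2 .
\]
Since $\sin\frac{Q\pm D}2\in L^2$ and $H^1\subset L^\infty$, this is a $C^1$ map from a neighborhood of $(0,b_j^0,\vec D)$ in $H^1(\R;\K)\times\K\times(\vec D+H^1\times L^2)$ to $L^2(\R;\K)$. It vanishes at that point. Its derivative there with respect to $(h,b)$ is
\[
\mathcal L(h,\delta)=h_x-Wh+\delta g,\qquad
W=\frac1{2b_j^0}\cos\frac{Q+D}2+\frac{b_j^0}2\cos\frac{Q-D}2,\qquad g=\frac{Q_t-D_x}{b_j^0},
\]
where we used the second equation of \eqref{BTx} to simplify $g$.

If $D=A,B$, then $D(0,\cdot)=0$, so $W=\kappa_j\tanh\kappa_jx$ and $b_j^0g=2\omega_j\sech\kappa_jx$. If $D=R$, then $W$ is real and
\[
b_j^0g=2\beta\gamma\Big(\sech\gamma x-\frac{2\cosh\gamma x}{1+\beta^2\sinh^2\gamma x}\Big),
\]
where the bracket is negative because $\beta^2<1$. So in every case $W$ is real, $W(\pm\infty)=\pm|\kappa_j|$ by \eqref{sign}, and $g$ is a nonzero constant times a positive function.

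Let $\mu=\exp(-\int_0^xW)$. This function is positive and decays exponentially, so $\int\mu g\neq0$. For $f\in L^2$, the equation $\mathcal L(h,\delta)=f$ means $(\mu h)_x=\mu(f-\delta g)$. Its only possible solution with $h\in H^1$ is
\[
\delta=\frac{\int\mu f}{\int\mu g},\qquad h=\frac1\mu\int_{-\infty}^x\mu(f-\delta g)=-\frac1\mu\int_x^{\infty}\mu(f-\delta g).
\]
We have $\mu(s)/\mu(x)\lesssim e^{-|\kappa_j||x-s|/2}$ when $s\le x\le0$ or $0\le x\le s$. Young's inequality thus gives $h\in L^2$, and the equation then gives $h\in H^1$. Hence $\mathcal L$ is an isomorphism. The Implicit Function Theorem provides $(h_j,b_j)$ with
\[
\mathcal F(h_j,b_j,\vec\phi(0))=0,\qquad \|h_j\|_{H^1}+|b_j-b_j^0|\lesssim\eta .
\]

\medskip
\noindent{\bf Step 2. The small solution.} Let $r_j$ be the global solution of \eqref{Ric} with $u=\phi$, $a=b_j$ and $r_j(0,0)=\tan\frac{\pi+h_j(0)}4=1+O(\eta)$. Then $(\phi,\br,\bb)$ is a triple. By uniqueness for the first equation of \eqref{Ric}, $r_j(0,\cdot)=\tan\frac{Q+h_j}4$. Therefore
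\begin{equation}\label{close0}
d\big(r_j(0,x),e^{\kappa_jx}\big)\lesssim|h_j(x)| .
\end{equation}
Lemma \ref{comp}, applied at $t=0$ with the second model triple, shows that one of the partners $y$ of $(\phi,\br,\bb)$ satisfies $\|\vec y(0)\|\lesssim\eta$. Put $\ba=\bb^*$. By Theorem \ref{Bianchi}, $(y,\br,\ba)$ is a triple with partner $\phi$.

\medskip
\noindent{\bf Step 3. Compact support.} For $t=0$ and $|x|$ large, \eqref{nice} and \eqref{sign} reduce the first equation of \eqref{Ric} to $\partial_xr_j=(-\kappa_j+O(\eta))r_j$, with a constant coefficient. A nonconstant solution would tend to $0$ where $e^{\kappa_jx}\to\infty$, and to $\infty$ where $e^{\kappa_jx}\to0$. This is excluded by \eqref{close0}. So $r_j(0,x)\in\{0,\infty\}$ for $|x|$ large, and \eqref{H} gives $\nabla y=\nabla\phi=0$ there. Since $y(0)\in L^2$, the support of $\vec y(0)$ is compact.
\end{proof}

\section{Perturbations of 2-solitons: inverse dynamics}\label{S5}

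Lemma \ref{vac} now gives $\sup_t\|\vec y(t)\|\lesssim\eta$. It remains to control $\br$ for all times.

\begin{prop}[Ascent]\label{up}
Let $(y,\br,\ba)$ be as in Proposition \ref{down}. There are real affine functions $x_1,x_2$, with coefficients $O(\eta)$, such that for $j=1,2$
\[
\sup_{t\in\R}\big\|d\big(r_j(t,\cdot),\,r_j^0(t+x_1(t),\,\cdot+x_2(t))\big)\big\|_{L^2}\lesssim\eta .
\]
\end{prop}

\begin{proof}
Fix $j$ as in the previous proof. Let $\kappa=\kappa(a_j)=\kappa_j+O(\eta)$, $\omega=\omega(a_j)=\omega_j+O(\eta)$ and $\theta=\kappa x+\omega t$. We study \eqref{Lax} with $u=y$ and $a=a_j$.

\medskip
\noindent{\bf Step 1. Jost solutions.} Suppose that $\kappa_j>0$; otherwise exchange the roles of $x=-\infty$ and $x=+\infty$. In the region $x<-L-|t|$ we have $y=0$, so $e^{\theta/2}(1,0)$ solves \eqref{Lax} there. Extend this solution to $\R^2$ and write it as $e^{\theta/2}m$. Then
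\[
\partial_xm_1=f_0m_1+f_+m_2,\qquad \partial_xm_2=-(\kappa+f_0)m_2+f_-m_1,
\]
where $f_0=\frac\kappa2(\cos\frac y2-1)$ and $f_\pm=\frac\omega2\sin\frac y2\pm\frac14y_t$. At every time, Lemma \ref{vac} gives
\[
\|f_0\|_{L^1}\lesssim\eta^2,\qquad \|f_\pm\|_{L^2}\lesssim\eta,\qquad \re(\kappa+f_0)\ge\tfrac12\re\kappa .
\]
The number $M=\|m_1(t)\|_{L^\infty}$ is finite, because $\partial_xm_1=0$ for large $|x|$. Integrating from $-\infty$ we get $|m_2(x)|\le M\int_{-\infty}^xe^{-\re\kappa\,(x-s)/2}|f_-(s)|\,ds$. Hence
\[
\|m_2\|_{L^2\cap L^\infty}\lesssim\eta M,\qquad
\|m_1-1\|_{L^\infty}\le M\|f_0\|_{L^1}+\|f_+\|_{L^2}\|m_2\|_{L^2}\lesssim\eta^2M .
\]
In particular $M\le2$.

Multiplication by $J^{-1}$ turns solutions of \eqref{Lax} with parameter $-a_j$ into solutions with parameter $a_j$. The same construction for $-a_j$ thus gives a second solution $e^{-\theta/2}n$. Uniformly in time,
\begin{equation}\label{Jost}
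\|m_1-1\|_{L^\infty}+\|n_2-1\|_{L^\infty}+\|m_2\|_{L^2\cap L^\infty}+\|n_1\|_{L^2\cap L^\infty}\lesssim\eta .
\end{equation}

\medskip
\noindent{\bf Step 2. The function $r_j$ is close to an exponential.} We have $r_j=\psi_1/\psi_2$, where $\psi$ solves \eqref{Lax} with $\psi(0,0)=(r_j(0,0),1)=(1,1)+O(\eta)$. By \eqref{Jost}, $\psi$ is a combination of the two Jost solutions with constant coefficients $1+O(\eta)$. After multiplying $\psi$ by a constant,
\[
\psi=e^{\vartheta/2}m+e^{-\vartheta/2}n,\qquad \vartheta=\kappa x+\omega t+c,
\]
where $c=O(\eta)$ is a constant, real if $D=A,R$. Let $\chi=(e^{\vartheta/2},e^{-\vartheta/2})$. Then $|\chi|^2=2\cosh\re\vartheta$, and $|\psi|\ge\frac12|\chi|$ by \eqref{Jost}. Therefore
\[
d(r_j,e^\vartheta)=\frac{|m_1-n_2+e^{-\vartheta}n_1-e^{\vartheta}m_2|}{|\psi|\,|\chi|}
\lesssim\eta\sech(\re\vartheta)+|n_1|+|m_2| .
\]
The $L^2$ norm in $x$ of the right-hand side is $O(\eta)$, uniformly in time.

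\medskip
\noindent{\bf Step 3. The shifts.} Let $X(t)=-\re(\omega t+c)/\re\kappa$ be the zero of $\re\vartheta(t,\cdot)$, and set
\[
\xi_j(t)=(\kappa-\kappa_j)X(t)+(\omega-\omega_j)t+c .
\]
This function is affine, its coefficients are $O(\eta)$, and $\vartheta-(\theta_j+\xi_j)=(\kappa-\kappa_j)(x-X)$. On the segment from $\vartheta$ to $\theta_j+\xi_j$, the real part has modulus at least $\frac12|\kappa_j||x-X|$. The derivative of $z\mapsto e^z$ has chordal length $\frac12\sech\re z$. Hence
\[
d\big(e^\vartheta,e^{\theta_j+\xi_j}\big)\lesssim\eta\,|x-X|\sech\frac{\kappa_j(x-X)}2,
\]
which again has $L^2$ norm $O(\eta)$.

The pair $(\xi_1(t),\xi_2(t))$ is admissible. By \eqref{table}, the map $(x_1,x_2)\mapsto(\omega_jx_1+\kappa_jx_2)_{j=1,2}$ is a linear bijection from $\R^2$ onto the admissible pairs in $\Com^2$. Define $(x_1(t),x_2(t))$ as the preimage of $(\xi_1(t),\xi_2(t))$. Then $e^{\theta_j+\xi_j}=r_j^0(t+x_1(t),x+x_2(t))$, and the proposition follows from Step 2.
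\end{proof}

\section{Stability of 2-solitons. Proof of Theorem \ref{MT}}\label{S6}

Assume first \eqref{nice}. Let $(y,\br,\ba)$ and $x_1,x_2$ be given by Propositions \ref{down} and \ref{up}, so that \eqref{shifts} holds. Fix $t\in\R$, and translate the model triple $(0,\br^0,\ba^0)$ by the constant vector $(x_1(t),x_2(t))$. Lemma \ref{vac} and Propositions \ref{down} and \ref{up} show that Lemma \ref{comp} applies at time $t$ to this translate and to $(y,\br,\ba)$, with $\varepsilon\lesssim\eta$. Their partners are the translate of $D$ and $\phi$, respectively. Thus
\begin{equation}\label{final}
\big\|\vec\phi(t)-\vec D\big(t+x_1(t),\,\cdot+x_2(t)\big)\big\|\le C\eta ,
\end{equation}
with $C$ independent of $t$. The integer $\ell$ of Lemma \ref{comp} is zero here, because the difference in \eqref{final} belongs to $H^1\times L^2$.

Now let $\phi$ be any solution satisfying \eqref{data}. By truncation and mollification, there are solutions $\phi^\nu$ satisfying \eqref{data} and \eqref{nice} such that $\|\vec\phi^\nu(0)-\vec\phi(0)\|\to0$. Their shifts are affine functions with coefficients $O(\eta)$. Along a subsequence, these coefficients converge to those of affine functions $x_1,x_2$ that satisfy \eqref{shifts}. For each fixed $t$ we have $\|\vec\phi^\nu(t)-\vec\phi(t)\|\to0$ by Subsection \ref{WP}, and $\vec D(t+x_1,\cdot+x_2)$ depends continuously on $(x_1,x_2)$ in the same norm. So \eqref{final} passes to the limit, and \eqref{stab} holds once $C_0>C$. \qed

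\end{document}
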